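\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{The logarithmic Brunn--Minkowski inequality for beta ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjugation-invariant convex body of traceless self-adjoint matrices is determined by the spectra of its elements. Its volume is an integral of the $\beta$-th power of the Vandermonde determinant, where $\beta=1,2$ or $4$. We prove the logarithmic Brunn--Minkowski inequality for these bodies, without assuming central symmetry. More generally, we prove it for every real $\beta\geq0$, every finite reflection group with no nonzero fixed vector, and every invariant log-concave density. This also settles the B-conjecture in the same setting. The method further gives the Gaussian correlation inequality and the Gaussian B-inequality for the Gaussian beta ensemble, for all $\beta>0$.
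\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preface}

Let $K,L$ be convex bodies in a Euclidean space that contain the origin in their interiors, and let $h_K,h_L$ be their support functions. For $0\leq\lambda\leq1$, their \emph{logarithmic mean} is
$$[K,L]_\lambda:=\{x:\ \ip xu\leq h_K(u)^{1-\lambda}h_L(u)^{\lambda}\text{ for all }u\}.$$
It is contained in $(1-\lambda)K+\lambda L$. The \emph{logarithmic Brunn--Minkowski inequality} is the statement
\begin{equation}\label{eq:logBM}
\vol([K,L]_\lambda)\geq\vol(K)^{1-\lambda}\vol(L)^{\lambda}.
\end{equation}
B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ} conjectured it for origin-symmetric bodies. It is closely tied to the \emph{B-conjecture}, which asks whether $t\mapsto\mu(e^tK)$ is log-concave when $\mu$ is an even log-concave measure and $K=-K$; see \cite{La}, \cite{CFM}, \cite{S1}, \cite{S2}.

Inequality \eqref{eq:logBM} fails for general bodies, but other symmetries can take the place of central symmetry. B\"or\"oczky and Kalantzopoulos \cite{BK} proved it for bodies invariant under a reflection group with no nonzero fixed vector. The continuous counterpart of such a group is the unitary group acting by conjugation on traceless self-adjoint matrices. Passing to eigenvalues brings back a reflection group, but it replaces Lebesgue measure by the weight $\prod_{i<j}|x_i-x_j|^\beta$ of a beta ensemble. This weight is not log-concave on the whole space. For general $\beta$, it is not the radial part of a Lebesgue measure on matrices either.

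In this paper we prove \eqref{eq:logBM} for all of these weights. We neither prove nor use the conjecture of \cite{BLYZ} for arbitrary symmetric bodies. Our theorem is also not a special case of that conjecture, because the bodies need not be symmetric and $\beta$ is arbitrary.

\subsection{Invariant convex bodies of matrices}

Let $\F$ be the reals, the complex numbers or the quaternions, and put $\beta=\dim_\R\F$. Denote by $\mathcal H_N^0(\F)$ the space of traceless self-adjoint $N\times N$ matrices over $\F$, with inner product $\operatorname{Re}\tr(XY)$. A subset is \emph{invariant} if it is preserved by conjugation by the orthogonal, unitary or compact symplectic group, respectively. One example is the set of density matrices, translated by $-I/N$. It is not origin-symmetric when $N\geq3$.

\begin{thm}\label{thm:matrices}
Inequality \eqref{eq:logBM} holds for any two invariant convex bodies in $\mathcal H_N^0(\F)$.
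\end{thm}

The same is true for the isotropy representation of every symmetric space of noncompact type; see Corollary \ref{cor:symm}.

\subsection{Beta weights}

Let $V$ be a Euclidean space and $R\subset V$ a root system consisting of unit vectors, not necessarily crystallographic. Let $W$ be its reflection group and $R_+$ a choice of positive roots. Fix a $W$-invariant function $\alpha\mapsto\theta_\alpha\geq0$ on $R$.

\begin{df}
The \emph{beta weight} and the \emph{Gaussian beta measure} on $V$ are
$$w_\theta(x):=\prod_{\alpha\in R_+}|\ip\alpha x|^{2\theta_\alpha},\qquad
\gamma_\theta(dx):=c_\theta\, e^{-|x|^2/2}\,w_\theta(x)\,dx,$$
where $c_\theta$ makes $\gamma_\theta$ a probability measure. We put $D:=\dim V+2\sum_{\alpha\in R_+}\theta_\alpha$.
\end{df}

For $W=S_N$ acting on $\R^N$, the measure $\gamma_\theta$ is the Gaussian beta ensemble with $\beta=2\theta$; see \cite{F}. In this example $R$ does not span $\R^N$. It spans the hyperplane $x_1+\dots+x_N=0$, which corresponds to traceless matrices.

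\begin{df}
An \emph{invariant potential} is a $W$-invariant, convex, lower semicontinuous function $\varphi:V\to(-\infty,+\infty]$ with $\varphi(0)<\infty$. A $W$-invariant Borel function $f:V\to\R$ is \emph{Schur-convex} if $s\mapsto f(y+s\alpha)$ is nondecreasing on $[0,\infty)$ for every $\alpha\in R$ and every $y\perp\alpha$.
\end{df}

For $W=S_N$ this is the usual notion of Schur-convexity. Finite invariant potentials are Schur-convex. So is $1-\mathbf 1_K$, for any closed convex $W$-invariant set $K$.

\subsection{Main results}

Our main theorem allows any number of potentials to be dilated independently.

\begin{thm}\label{thm:main}
Assume that $R$ spans $V$. Let $\varphi_1,\dots,\varphi_m$ be invariant potentials, and suppose that
$$Z(t):=\int_V\exp\Big(-\sum_{j=1}^m\varphi_j(e^{t_j}x)\Big)w_\theta(x)\,dx$$
is finite for all $t\in\R^m$. Then $Z$ is log-concave on $\R^m$.
\end{thm}

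\begin{thm}\label{thm:logBM}
Assume that $R$ spans $V$. Let $\mu(dx)=e^{-\varphi(x)}w_\theta(x)dx$, where $\varphi$ is an invariant potential that is finite near the origin. Then, for all $W$-invariant convex bodies $K,L$ and all $0\leq\lambda\leq1$,
$$\mu([K,L]_\lambda)\geq\mu(K)^{1-\lambda}\mu(L)^\lambda.$$
In particular, $t\mapsto\mu(e^tK)$ is log-concave on $\R$.
\end{thm}

For the Gaussian beta measure we also obtain correlation inequalities, and we can allow fixed vectors.

\begin{thm}\label{thm:gauss}
(a) If $R$ spans $V$, then $\Cov_{\gamma_\theta}(f,g)\geq0$ for all Schur-convex $f,g\in L^2(\gamma_\theta)$.

(b) For arbitrary $R$, let $K,L$ be nonempty closed convex $W$-invariant sets with $K=-K$ and $L=-L$. Then
$$\gamma_\theta(K\cap L)\geq\gamma_\theta(K)\gamma_\theta(L),$$
and $t\mapsto\gamma_\theta(e^tK)$ is log-concave on $\R$.
\end{thm}

Part (b) applies to the Gaussian beta ensemble for every $\beta>0$.

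\begin{rem}
The spanning hypothesis cannot be deleted from Theorem \ref{thm:logBM}. Indeed, adjoin a fixed line to $V$, take $\varphi=0$, and let $K=[-1,4]\times M$ and $L=[-4,1]\times M$ for an invariant body $M$. Then $[K,L]_{1/2}\subset[-2,2]\times M$, so the inequality fails.

Our argument does not decide whether central symmetry can replace the spanning hypothesis in Theorem \ref{thm:logBM}. Thus it does not give \eqref{eq:logBM} for symmetric invariant bodies in the space of \emph{all} self-adjoint matrices. We also do not determine the cases of equality.
\end{rem}

\subsection{Methodology}

The proof in \cite{BK} applies the Pr\'ekopa--Leindler inequality in logarithmic coordinates adapted to the Weyl chamber. The same approach handles the weights of type $B_N$, whose factors $x_i$ and $x_i^2-x_j^2$ are log-concave functions of $\log x_1,\dots,\log x_N$ on the chamber. In type $A$, however, the natural coordinates are the partial sums $s_k=x_1+\dots+x_k$. The factor $x_1-x_N=s_1+s_{N-1}$ is then log-convex in the logarithmic coordinates, so the factors cannot be treated one at a time.

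We estimate the second derivative of $\log Z$ instead. It contains a variance, which we express through the Helffer--Sj\"ostrand representation \cite{HS}. The convexity of the potentials reduces the problem to a linear operator $\mathcal L$ on vector fields over the chamber. This operator is a weighted Laplacian plus the Hessian of $-\log w_\theta$. Three observations finish the proof.
\begin{itemize}
\item Pairing each positive root with its image under a simple reflection shows that the resolvent of $\mathcal L$ preserves fields with values in the closed chamber.
\item The gradient of an invariant potential is such a field, and any two vectors of the closed chamber have a nonnegative inner product.
\item Since $w_\theta$ is homogeneous, $\mathcal L$ maps the field $x\mapsto x$ to $\sum_j\nabla\varphi_j$.
\end{itemize}
Together they show that the matrix of pairings $\ip{\nabla\varphi_i}{\mathcal L^{-1}\nabla\varphi_j}$ has nonnegative entries and explicit row sums. The required estimate is then an instance of diagonal dominance.

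\subsection{Related literature}

Inequality \eqref{eq:logBM} was proved in the plane in \cite{BLYZ}, for unconditional bodies in \cite{S1}, and for unit balls of complex norms in \cite{Ro}. Local versions appear in \cite{KM2} and \cite{vH}. The closest earlier result is \cite{BK}, which corresponds to $\theta=0$. The passage between \eqref{eq:logBM} and statements about several independent dilations goes back to Saroglou \cite{S1}; see also \cite{NT}. We know of no earlier proof of Theorem \ref{thm:matrices} for nonsymmetric bodies, or of Theorem \ref{thm:logBM} for general root systems and multiplicities.

The use of an $L^2$ variance estimate to prove the B-inequality is due to Cordero-Erausquin, Fradelizi and Maurey \cite{CFM}. Barthe and Cordero-Erausquin \cite{BC} extended it to Gaussian measures under other invariance assumptions. For $\beta=1,2,4$, Theorem \ref{thm:gauss}(b) follows by applying \cite{CFM} and Royen's theorem \cite{Roy} in the space of matrices. For these three values, Milman, Nakamura and Tsuji \cite{MNT} give a stronger correlation inequality involving $K+L$, which we do not extend. Those arguments do not reach general $\beta$. Part (a) requires neither convexity nor central symmetry.

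Deducing positive correlations from the preservation of a cone is an idea of \cite{HP} and \cite{HS}, where the cone is an orthant. Schur-convexity for reflection groups was studied in \cite{EP}.

\subsection{Organization of the article}

Section \ref{sec:conseq} deduces Theorems \ref{thm:matrices} and \ref{thm:logBM} from Theorem \ref{thm:main}. Section \ref{sec:chamber} contains the facts about root systems that we need. Section \ref{sec:summary} states three analytic results, whose proofs are given in Section \ref{sec:technical}. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Theorem \ref{thm:gauss} in Section \ref{sec:gauss}.

\subsection{Notation}

\begin{itemize}
\item A convex body is a compact convex set with nonempty interior.
\item $V_1$ is the span of $R$, $V_0:=V_1^\perp$, and $\pi$ is the orthogonal projection onto $V_1$.
\item The simple roots are $\alpha_1,\dots,\alpha_r$, and $\sigma_1,\dots,\sigma_r$ are the corresponding reflections. The vectors $\omega_1,\dots,\omega_r\in V_1$ are defined by $\ip{\alpha_i}{\omega_j}=\delta_{ij}$.
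\item $C:=\{x\in V:\ip{\alpha_i}x>0\text{ for all }i\}$ is the open Weyl chamber.
\item $P:=\{v\in V_1:\ip{\alpha_i}v\geq0\text{ for all }i\}$ is the cone generated by $\omega_1,\dots,\omega_r$.
\item For a vector field $v$, $\nabla v$ is its Jacobian matrix. Matrices carry the Hilbert--Schmidt inner product and norm $\|\cdot\|$.
\end{itemize}

\section{Consequences of the main theorem}\label{sec:conseq}

In this section $R$ spans $V$, so the average of every $W$-orbit is $0$. Hence every invariant convex body contains $0$ in its interior, and every invariant potential attains its minimum at $0$.

\subsection{The logarithmic and dimensional inequalities}

\begin{proof}[Deduction of Theorem \ref{thm:logBM} from Theorem \ref{thm:main}]
The function $h_\lambda:=h_K^{1-\lambda}h_L^\lambda$ is positive, continuous and $W$-invariant on the unit sphere. Choose a dense sequence $u_1,u_2,\dots$ in the sphere, and put
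$$Q_j:=\{x:\ \ip x{gu_j}\leq1\text{ for all }g\in W\},\qquad K^{(m)}_\lambda:=\bigcap_{j=1}^mh_\lambda(u_j)\,Q_j.$$
For large $m$, the sets $K_\lambda^{(m)}$ are bounded. They decrease to $[K,L]_\lambda$ as $m\to\infty$.

Let $\varphi_j$ be $0$ on $Q_j$ and $+\infty$ elsewhere. Apply Theorem \ref{thm:main} to $\varphi,\varphi_1,\dots,\varphi_m$, with parameters $0,-\log h_\lambda(u_1),\dots,-\log h_\lambda(u_m)$. These parameters are affine in $\lambda$, so $\lambda\mapsto\mu(K^{(m)}_\lambda)$ is log-concave. Letting $m\to\infty$ proves the inequality. The last assertion follows from $[e^sK,e^tK]_\lambda=e^{(1-\lambda)s+\lambda t}K$.
\end{proof}

The next corollary is obtained by the argument of \cite{LMNZ}.

\begin{cor}
In the setting of Theorem \ref{thm:logBM},
$$\mu\big((1-\lambda)K+\lambda L\big)^{1/D}\geq(1-\lambda)\mu(K)^{1/D}+\lambda\mu(L)^{1/D}.$$
\end{cor}

\begin{proof}
Assume $0<\lambda<1$, and call the right hand side $S$. Put
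$$p:=\frac{\lambda\mu(L)^{1/D}}S,\qquad a:=\frac{1-\lambda}{1-p},\qquad b:=\frac\lambda p,\qquad s:=a^{1-p}b^p.$$
The inequality of arithmetic and geometric means gives $s\leq1$ and $(1-\lambda)K+\lambda L\supset s[K,L]_p$. Since $\varphi(sx)\leq\varphi(x)$, we have $\mu(sM)\geq s^D\mu(M)$ for every Borel set $M$. Therefore
$$\mu\big((1-\lambda)K+\lambda L\big)\geq s^D\mu(K)^{1-p}\mu(L)^p=S^D,$$
where we used $a\mu(K)^{1/D}=b\mu(L)^{1/D}=S$.
\end{proof}

\subsection{Symmetric spaces}

Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be a Cartan decomposition of a noncompact real semisimple Lie algebra. Let $G$ be the compact connected group generated by $\mathfrak k$, acting on $\mathfrak p$, and let $\mathfrak a\subset\mathfrak p$ be a maximal abelian subspace. The restricted roots span $\mathfrak a$. We use two classical facts.
\begin{enumerate}
\item Every $G$-orbit meets $\mathfrak a$ in one $W$-orbit, and $\int_{\mathfrak p}f=c\int_{\mathfrak a}fw_\theta$ for $G$-invariant $f\geq0$. Here $c>0$ is a constant, and $2\theta_\alpha$ is the total multiplicity of the restricted roots that are positive multiples of $\alpha$; see \cite[Chapter I]{He}.
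\item For $x\in\mathfrak a$, the orthogonal projection of $Gx$ onto $\mathfrak a$ is the convex hull of $Wx$; see \cite{Ko}.
\end{enumerate}

\begin{cor}\label{cor:symm}
Let $\nu$ be a measure on $\mathfrak p$ with density $e^{-\varphi}$, where $\varphi$ is $G$-invariant, convex, lower semicontinuous and finite near $0$. Then
$$\nu([K,L]_\lambda)\geq\nu(K)^{1-\lambda}\nu(L)^\lambda$$
for all $G$-invariant convex bodies $K,L\subset\mathfrak p$.
\end{cor}

\begin{proof}
By (1) and (2), the projection of $K$ onto $\mathfrak a$ is $K\cap\mathfrak a$. Thus $h_K=h_{K\cap\mathfrak a}$ on $\mathfrak a$, and likewise for $L$. For $x,u\in\mathfrak a$ and $g\in G$, fact (2) also gives $\ip x{gu}\leq\max_{\sigma\in W}\ip x{\sigma u}$. Hence
$$[K,L]_\lambda\cap\mathfrak a=[K\cap\mathfrak a,L\cap\mathfrak a]_\lambda,$$
where the mean on the right is taken in $\mathfrak a$. Now apply (1) and Theorem \ref{thm:logBM}.
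\end{proof}

Theorem \ref{thm:matrices} is the case $\mathfrak g=\mathfrak{sl}(N,\F)$, $\varphi=0$.

\section{The Weyl chamber}\label{sec:chamber}

From now on $R$ need not span $V$, unless we say so. We use three standard facts from \cite[Chapter 1]{Hu}. Distinct simple roots have nonpositive inner products. Positive roots are nonnegative combinations of simple roots. The reflection $\sigma_i$ permutes $R_+\setminus\{\alpha_i\}$.

\begin{lem}\label{lem:cone}
(a) If $u,v\in P$ and $\alpha\in R_+$, then $\ip\alpha v\geq0$ and $\ip uv\geq0$.

(b) If $f$ is differentiable and Schur-convex, then $\pi\nabla f(x)\in P$ for all $x\in C$.
\end{lem}

\begin{proof}
The first inequality in (a) is immediate. For the second, write $u=u_+-u_-$, where $u_\pm$ are nonnegative combinations of disjoint sets of simple roots. Then
$$0\leq\ip u{u_-}=\ip{u_+}{u_-}-|u_-|^2\leq-|u_-|^2.$$
So $u=u_+$, and $\ip uv\geq0$.

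For (b), write $x=y+s\alpha_i$ with $y\perp\alpha_i$ and $s>0$. The definition of Schur-convexity gives $\ip{\nabla f(x)}{\alpha_i}\geq0$.
\end{proof}

To avoid boundary terms, we make the weight vanish to infinite order on the walls. For $\varepsilon>0$, $s>0$ and $x\in C$, define
$$g_\alpha(s):=-2\theta_\alpha\log s+\frac\varepsilon s,\qquad U(x):=\sum_{\alpha\in R_+}g_\alpha(\ip\alpha x),\qquad A(x):=\nabla^2U(x).$$
Then $e^{-U}$ increases to $w_\theta$ on $C$ as $\varepsilon\downarrow0$. We have
$$A(x)v=\sum_{\alpha\in R_+}g_\alpha''(\ip\alpha x)\ip\alpha v\,\alpha.$$
Each $g_\alpha''$ is positive and decreasing. In particular, $A(x)$ is positive semidefinite, vanishes on $V_0$ and preserves $V_1$. Since $sg_\alpha''(s)+g_\alpha'(s)=\varepsilon/s^2$,
\begin{equation}\label{eq:euler}
A(x)x+\nabla U(x)=\varepsilon\sum_{\alpha\in R_+}\frac{\alpha}{\ip\alpha x^2}.
\end{equation}

\begin{lem}\label{lem:pairing}
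For every $x\in C$ and $t\geq0$, the matrix $e^{-tA(x)}$ maps $P$ into $P$.
\end{lem}

\begin{proof}
In the basis $\omega_1,\dots,\omega_r$, the restriction of $A(x)$ to $V_1$ has entries
$$A_{ij}=\ip{\alpha_i}{A(x)\omega_j}=\sum_{\alpha\in R_+}g_\alpha''(\ip\alpha x)\ip\alpha{\alpha_i}\ip\alpha{\omega_j}.$$
Let $i\neq j$. The root $\alpha_i$ and the roots orthogonal to it contribute nothing. The remaining positive roots split into pairs $\{\alpha,\sigma_i\alpha\}$ with $\ip\alpha{\alpha_i}>0$. For such a pair,
$$g_{\sigma_i\alpha}=g_\alpha,\qquad\ip{\sigma_i\alpha}{\omega_j}=\ip\alpha{\omega_j}\geq0,\qquad\ip{\sigma_i\alpha}{\alpha_i}=-\ip\alpha{\alpha_i},$$
and
$$0<\ip{\sigma_i\alpha}x=\ip\alpha x-2\ip\alpha{\alpha_i}\ip{\alpha_i}x<\ip\alpha x.$$
Since $g_\alpha''$ is decreasing, the pair contributes
$$\ip\alpha{\alpha_i}\ip\alpha{\omega_j}\Big(g_\alpha''(\ip\alpha x)-g_\alpha''(\ip{\sigma_i\alpha}x)\Big)\leq0.$$
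Thus the off-diagonal entries of $-A(x)$ are nonnegative. Adding a multiple of the identity makes all entries nonnegative, so $e^{-tA(x)}$ has nonnegative entries in this basis.
\end{proof}

\section{Summary of analytic results}\label{sec:summary}

Call an invariant potential \emph{regular} if it is finite and smooth on $V$ and has bounded Hessian. Fix $\varepsilon>0$ and a regular potential $\Phi$ with $\nabla^2\Phi\geq\delta I$ for some $\delta>0$. Put $\Psi:=U+\Phi$. Let $\rho$ be the probability measure on $C$ with density proportional to $e^{-\Psi}$. The symbols $\E$, $\Var$ and $\Cov$ without a subscript refer to $\rho$. Every polynomial in $|x|$ and the quantities $1/\ip\alpha x$ is $\rho$-integrable.

Let $\D$ be the space of fields $v\in H^1_{\mathrm{loc}}(C;V)$ such that $\E\big[|v|^2+\|\nabla v\|^2+\ip{Av}v\big]<\infty$. On $\D$ define the forms
$$\ell(v,v'):=\E\big[\ip{\nabla v}{\nabla v'}+\ip{Av}{v'}\big],\qquad
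a(v,v'):=\ell(v,v')+\E\ip{\nabla^2\Phi\,v}{v'}.$$
The form $\ell$ is closed on $L^2(\rho;V)$, and $\D$ is a Hilbert space with inner product $a$. For $\eta>0$ and $b\in L^2(\rho;V)$, let $\mathcal R_\eta b$ be the unique $v\in\D$ such that
\begin{equation}\label{eq:resolvent}
\ell(v,v')+\eta\,\E\ip v{v'}=\E\ip b{v'}\qquad\text{for all }v'\in\D.
\end{equation}

The first result is the Helffer--Sj\"ostrand representation, adapted to the chamber.

\begin{prop}\label{prop:variance}
The space $C_c^\infty(C;V)$ is dense in $\D$. If $F$ is smooth on $C$ and $F,|\nabla F|\in L^2(\rho)$, then
\begin{equation}\label{eq:variance}
\Var F=\max_{v\in\D}\big\{2\E\ip{\nabla F}v-a(v,v)\big\}.
\end{equation}
If $H$ is another such function, then $\Cov(F,H)=\E\ip{\nabla F}{v_H}$, where $v_H\in\D$ is determined by $a(v_H,\cdot)=\E\ip{\nabla H}{\cdot}$.
\end{prop}

\begin{prop}\label{prop:positive}
If $b\in L^2(\rho;V)$ takes values in $P$, then so does $\mathcal R_\eta b$, almost everywhere.
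\end{prop}

\begin{prop}\label{prop:position}
The field $\xi(x):=\pi x$ belongs to $\D$. For every $v\in\D$ with values in $V_1$,
$$\ell(\xi,v)=\E\ip{\nabla\Phi}v+\varepsilon\sum_{\alpha\in R_+}\E\frac{\ip\alpha v}{\ip\alpha x^2}.$$
\end{prop}

\section{Proof of the main theorem}\label{sec:main}

\subsection{The key estimate}

\begin{prop}\label{prop:key}
In the setting of Section \ref{sec:summary}, suppose that $\Phi=\sum_j\varphi_j$ is a finite sum of regular potentials. For all real numbers $c_j$ and every $v\in\D$ with values in $V_1$,
$$2\sum_jc_j\,\E\ip{\nabla\varphi_j}v\leq\ell(v,v)+\sum_jc_j^2\,\E\ip{\nabla\varphi_j}\xi.$$
\end{prop}

\begin{proof}
Fix $\eta>0$, and put
$$b_j:=\pi\nabla\varphi_j,\qquad v_j:=\mathcal R_\eta b_j,\qquad\Lambda_{ij}:=\E\ip{b_i}{v_j}.$$
The matrix $\Lambda$ is symmetric by \eqref{eq:resolvent}. By Lemma \ref{lem:cone}(b) and Proposition \ref{prop:positive}, the fields $b_j$ and $v_j$ take values in $P$. Lemma \ref{lem:cone}(a) then gives $\Lambda_{ij}\geq0$.

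Next we bound the row sums. The field $\xi$ also takes values in $P$. Proposition \ref{prop:position}, equation \eqref{eq:resolvent} and Lemma \ref{lem:cone}(a) give
$$\sum_j\Lambda_{ij}=\E\ip{\nabla\Phi}{v_i}\leq\ell(\xi,v_i)=\E\ip{b_i}\xi-\eta\,\E\ip{v_i}\xi\leq\E\ip{\nabla\varphi_i}\xi.$$

Completing the square in the inner product $\ell+\eta\E\ip\cdot\cdot$, we find
\begin{align*}
2\sum_jc_j\E\ip{b_j}v-\ell(v,v)-\eta\,\E|v|^2
&\leq\sum_{i,j}\Lambda_{ij}c_ic_j\\
&=\sum_ic_i^2\sum_j\Lambda_{ij}-\frac12\sum_{i,j}\Lambda_{ij}(c_i-c_j)^2\\
&\leq\sum_ic_i^2\,\E\ip{\nabla\varphi_i}\xi.
\end{align*}
Since $v$ takes values in $V_1$, we have $\ip{b_j}v=\ip{\nabla\varphi_j}v$. It remains to let $\eta\downarrow0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Here $V_1=V$ and $\xi(x)=x$. After subtracting constants, we may assume that every $\varphi_j$ is nonnegative.

\smallskip
\textit{Step 1.} Suppose first that $\varphi_1,\dots,\varphi_m$ are regular. Fix $\varepsilon,\delta>0$ and put $\varphi_0(x):=\delta|x|^2/2$. We claim that
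$$Z_{\varepsilon,\delta}(t):=\int_C\exp\Big(-U(x)-\varphi_0(x)-\sum_{j=1}^m\varphi_j(e^{t_j}x)\Big)dx$$
is log-concave.

Dilates of regular potentials are regular. It therefore suffices to bound the second derivative at $t=0$ in an arbitrary direction $c\in\R^m$. Set $c_0:=0$, $\Phi:=\sum_{j=0}^m\varphi_j$ and $H_j:=\nabla^2\varphi_j$. The Gaussian factor justifies differentiation under the integral, and
\begin{equation}\label{eq:second}
\frac{d^2}{ds^2}\log Z_{\varepsilon,\delta}(sc)\Big|_{s=0}
=\Var F-\sum_jc_j^2\,\E\big[\ip{\nabla\varphi_j}x+\ip{H_jx}x\big],
\end{equation}
where $F(x):=\sum_jc_j\ip{\nabla\varphi_j(x)}x$.

\smallskip
\textit{Step 2.} The gradient $\nabla F=\sum_jc_j(\nabla\varphi_j+H_jx)$ has at most linear growth, so Proposition \ref{prop:variance} applies. Let $v\in\D$. Since $H_j\geq0$,
$$2c_j\ip{H_jx}v-\ip{H_jv}v\leq c_j^2\ip{H_jx}x.$$
Summing over $j$ and applying Proposition \ref{prop:key}, we obtain
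\begin{align*}
2\E\ip{\nabla F}v-a(v,v)
&\leq2\sum_jc_j\E\ip{\nabla\varphi_j}v-\ell(v,v)+\sum_jc_j^2\,\E\ip{H_jx}x\\
&\leq\sum_jc_j^2\,\E\big[\ip{\nabla\varphi_j}x+\ip{H_jx}x\big].
\end{align*}
By \eqref{eq:variance}, the right hand side of \eqref{eq:second} is nonpositive. This proves the claim.

\smallskip
\textit{Step 3.} Now let the $\varphi_j$ be general. The Moreau envelopes
$$\varphi_j^{(n)}(x):=\inf_{y\in V}\Big\{\varphi_j(y)+\frac n2|x-y|^2\Big\}$$
are nonnegative, convex and $W$-invariant. They have $n$-Lipschitz gradients and increase pointwise to $\varphi_j$. Convolution with a smooth, compactly supported, radial probability density turns them into nonnegative regular potentials, to which Steps 1 and 2 apply.

Let the radius of the mollifier tend to $0$, then let $n\to\infty$, and then let $\varepsilon\downarrow0$. All the integrands are bounded by $w_\theta(x)e^{-\delta|x|^2/2}$, so dominated convergence applies. Finally, let $\delta\downarrow0$ and use monotone convergence. The limit is $Z(t)/|W|$, and log-concavity is preserved at each stage. \hfill\qed

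\section{Proof of the Gaussian inequalities}\label{sec:gauss}

\begin{proof}[Proof of Theorem \ref{thm:gauss}(a)]
Truncation preserves Schur-convexity, so we may assume that $f,g$ are bounded.

Convolution with a centered isotropic Gaussian also preserves Schur-convexity. To see this, split the convolution into the direction $\alpha$ and the hyperplane $\alpha^\perp$. The second operation clearly preserves the defining monotonicity along $\alpha$. For the first, let $h$ be bounded, even and nondecreasing on $[0,\infty)$, and let $p$ be a centered Gaussian density on $\R$. Then
$$(h*p)'(s)=\int_{(0,\infty)}\big(p(s-u)-p(s+u)\big)\,dh(u)\geq0\qquad(s\geq0).$$
The smoothed functions converge boundedly and almost everywhere as the variance tends to $0$. We may therefore assume that $f,g$ are smooth and bounded, with bounded gradients.

Take $\Phi(x)=|x|^2/2$ in Section \ref{sec:summary}. Then $a=\ell+\E\ip\cdot\cdot$, and Proposition \ref{prop:variance} gives
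$$\Cov(f,g)=\E\ip{\nabla f}{\mathcal R_1\nabla g}.$$
Both fields take values in $P$, by Lemma \ref{lem:cone}(b) and Proposition \ref{prop:positive}. Hence the covariance is nonnegative by Lemma \ref{lem:cone}(a). As $\varepsilon\downarrow0$, the measure $\rho$ converges in total variation to the normalized restriction of $\gamma_\theta$ to $C$. The result follows because $f,g$ are $W$-invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}(b)]
\textit{Step 1.} We prove the correlation inequality. Write $\gamma_\theta=\gamma^0\otimes\gamma^1$, where $\gamma^0$ is the standard Gaussian measure on $V_0$ and $\gamma^1$ is the Gaussian beta measure on $V_1$. For $y\in V_0$, put
$$K_y:=\{z\in V_1:y+z\in K\},\qquad p_K(y):=\gamma^1(K_y),$$
and define $L_y,p_L$ in the same way. The slices are closed, convex and $W$-invariant. Part (a) therefore gives
$$\gamma^1(K_y\cap L_y)\geq p_K(y)p_L(y).$$

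The function $p_K$ is even, because $K=-K$ and $w_\theta$ is even. It is also log-concave. Indeed, $\mathbf 1_{K\cap C}(y+z)\,e^{-|z|^2/2}w_\theta(z)$ is log-concave in $(y,z)$, and marginals of log-concave functions are log-concave \cite{P}. Thus the superlevel sets of $p_K$ and $p_L$ are symmetric and convex.

Royen's theorem \cite{Roy} says that such sets are nonnegatively correlated under $\gamma^0$. When $\dim V_0=1$, as for the Gaussian beta ensemble, this is immediate because the sets are nested. Integrating over the levels gives
$$\gamma_\theta(K\cap L)\geq\int p_Kp_L\,d\gamma^0\geq\int p_K\,d\gamma^0\int p_L\,d\gamma^0=\gamma_\theta(K)\gamma_\theta(L).$$

\smallskip
\textit{Step 2.} A change of variables gives
$$\gamma_\theta(e^tK)=c_\theta|W|\,e^{Dt}\int_{K\cap C}e^{-e^{2t}|x|^2/2}w_\theta(x)\,dx.$$
The approximation in Step 3 of Section \ref{sec:main} preserves evenness. So it suffices to prove that
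$$t\longmapsto\int_C\exp\Big(-U(x)-\tfrac12e^{2t}|x|^2-\varphi(x)\Big)dx$$
is log-concave whenever $\varphi$ is an even, nonnegative, regular potential.

Fix $t$, put $\tau:=e^{2t}$, and take $\Phi:=\tau|x|^2/2+\varphi$. The second logarithmic derivative is nonpositive precisely when
\begin{equation}\label{eq:B}
\Var(\tau|x|^2)\leq2\tau\,\E|x|^2.
\end{equation}

\smallskip
\textit{Step 3.} Let $v\in\D$. Decompose $v=v^0+v^1$ and $x=x^0+x^1$ along $V_0\oplus V_1$. Then $\ell(v,v)=\ell(v^0,v^0)+\ell(v^1,v^1)$. Proposition \ref{prop:key}, with coefficient $1$ for $\tau|x|^2/2$ and $0$ for $\varphi$, gives
\begin{equation}\label{eq:B1}
2\tau\,\E\ip{x^1}{v^1}\leq\ell(v^1,v^1)+\tau\,\E|x^1|^2.
\end{equation}

Let $\sigma\in W$ be the element that maps $C$ to $-C$. The map $-\sigma$ permutes $R_+$, preserves $\rho$, and acts as $-I$ on $V_0$. Hence $\E x^0=0$.

Since $\nabla^2\Phi\geq\tau I$, formula \eqref{eq:variance} implies the Poincar\'e inequality $\tau\Var F\leq\E|\nabla F|^2$. By the density statement in Proposition \ref{prop:variance}, it applies to the coordinates of $v^0$. Therefore
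\begin{equation}\label{eq:B0}
2\tau\,\E\ip{x^0}{v^0}\leq\tau\,\E|x^0|^2+\tau\,\E|v^0-\E v^0|^2\leq\tau\,\E|x^0|^2+\ell(v^0,v^0).
\end{equation}

Add \eqref{eq:B1}, \eqref{eq:B0} and the elementary bound $2\tau\E\ip xv\leq\tau\E|x|^2+\tau\E|v|^2$. Since $a(v,v)\geq\ell(v,v)+\tau\E|v|^2$, the result is
$$4\tau\,\E\ip xv-a(v,v)\leq2\tau\,\E|x|^2.$$
Now \eqref{eq:B} follows from \eqref{eq:variance} with $F=\tau|x|^2$.
\end{proof}

\section{Proofs of the results in Section \ref{sec:summary}}\label{sec:technical}

\subsection{Proof of Proposition \ref{prop:variance}}

\textit{Step 1.} We first prove the density statement. Given $v\in\D$, put $v_n:=v\min(1,n/|v|)$. Almost everywhere,
$$|v_n|\leq|v|,\qquad\|\nabla v_n\|\leq\|\nabla v\|,\qquad\ip{Av_n}{v_n}\leq\ip{Av}v.$$
On $\{|v|<n\}$, the fields $v_n,v$ and their derivatives agree almost everywhere. Dominated convergence shows that $v_n\to v$ in $\D$. We may therefore assume that $v$ is bounded.

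Choose a smooth $\zeta:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put
$$\chi_n(x):=\zeta(|x|/n)\prod_{i=1}^r\big(1-\zeta(n\ip{\alpha_i}x)\big).$$
These functions have compact support in $C$ and tend to $1$ pointwise. Because $\E\ip{\alpha_i}x^{-3}<\infty$,
$$\E|\nabla\chi_n|^2\leq\mathrm{const}\cdot\Big(n^{-2}+n^2\sum_{i=1}^r\rho\{\ip{\alpha_i}x\leq2/n\}\Big)\longrightarrow0.$$
Thus $\chi_nv\to v$ in $\D$. A field with compact support in $C$ is approximated by mollification.

\smallskip
\textit{Step 2.} Let $v\in C_c^\infty(C;V)$, and put $\delta_\rho v:=\ip{\nabla\Psi}v-\dv v$. Integration by parts gives
$$\E\ip{\nabla F}v=\E[(F-\E F)\,\delta_\rho v].$$
Differentiating $\delta_\rho v$ along $v$ gives
$$\ip{\nabla(\delta_\rho v)}v=\ip{\nabla^2\Psi\,v}v+\tr\big((\nabla v)^2\big)+\delta_\rho\big((\nabla v)v\big).$$
The last term has mean zero, and $\tr((\nabla v)^2)\leq\|\nabla v\|^2$. Hence $\E(\delta_\rho v)^2\leq a(v,v)$, and
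$$2\E\ip{\nabla F}v-a(v,v)\leq2\E[(F-\E F)\,\delta_\rho v]-\E(\delta_\rho v)^2\leq\Var F.$$
By Step 1, the inequality between the first and last expressions holds for all $v\in\D$.

\smallskip
\textit{Step 3.} We prove the reverse inequality. The function $\Psi$ is smooth and strictly convex, and it tends to $+\infty$ both at $\partial C$ and at infinity. For large $n$, the sets $\Omega_n:=\{\Psi<n\}$ are therefore bounded smooth convex domains with closure in $C$. They increase to $C$.

Let $m_n$ be the $\rho$-average of $F$ on $\Omega_n$. Solve the Neumann problem
$$\Delta u_n-\ip{\nabla\Psi}{\nabla u_n}=m_n-F\quad\text{in }\Omega_n,\qquad\partial_\nu u_n=0\quad\text{on }\partial\Omega_n.$$
The solution is smooth up to the boundary. Put
$$v_n:=\nabla u_n,\qquad S_n:=\int_{\Omega_n}(F-m_n)^2d\rho,\qquad
T_n:=\int_{\Omega_n}\big(\|\nabla v_n\|^2+\ip{\nabla^2\Psi\,v_n}{v_n}\big)d\rho.$$
Integration by parts gives $S_n=\int_{\Omega_n}\ip{\nabla F}{v_n}\,d\rho$.

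For a function satisfying the Neumann condition, the weighted Reilly formula \cite{KM1} states that
$$\int_{\Omega_n}\big(\Delta u_n-\ip{\nabla\Psi}{\nabla u_n}\big)^2d\rho
=T_n+\int_{\partial\Omega_n}\mathrm{II}(v_n,v_n)\,d\rho_{\partial}.$$
Here $\mathrm{II}$ is the second fundamental form and $\rho_\partial$ is the weighted surface measure. Convexity gives $\mathrm{II}\geq0$. Consequently
\begin{equation}\label{eq:exhaust}
T_n\leq S_n\leq\Var F,\qquad S_n\leq2\int_{\Omega_n}\ip{\nabla F}{v_n}\,d\rho-T_n.
\end{equation}

Since $\nabla^2\Psi\geq\delta I$, the three sequences
$$\mathbf 1_{\Omega_n}v_n,\qquad\mathbf 1_{\Omega_n}\nabla v_n,\qquad\mathbf 1_{\Omega_n}(\nabla^2\Psi)^{1/2}v_n$$
are bounded in $L^2(\rho)$. Pass to a subsequence along which they converge weakly, and call the first limit $v$. Testing against compactly supported functions identifies the other two limits as $\nabla v$ and $(\nabla^2\Psi)^{1/2}v$. Thus $v\in\D$ and $a(v,v)\leq\liminf T_n$. As $S_n\to\Var F$, inequality \eqref{eq:exhaust} yields
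$$\Var F\leq2\E\ip{\nabla F}v-a(v,v).$$
This proves \eqref{eq:variance}.

The maximum in \eqref{eq:variance} is attained at $v_F$ and equals $a(v_F,v_F)$. Since $F\mapsto v_F$ is linear, polarization gives $\Cov(F,H)=a(v_F,v_H)=\E\ip{\nabla F}{v_H}$. \hfill\qed

\subsection{Proof of Proposition \ref{prop:positive}}

Let $\mathcal P\subset L^2(\rho;V)$ be the closed convex cone of fields with values in $P$.

Consider the closed scalar form $\E|\nabla f|^2$, on all $f\in L^2(\rho)\cap H^1_{\mathrm{loc}}(C)$ for which it is finite. Replacing $f$ by $|f|$ does not change its value. By the Beurling--Deny criterion, its semigroup $\mathsf T_t$ preserves nonnegative functions. Let $\mathsf T_t$ act on vector fields coordinatewise. It commutes with every constant linear map of $V$, and $\ip{\alpha_i}{\mathsf T_tv}=\mathsf T_t\ip{\alpha_i}v$. It follows that $\mathsf T_t$ preserves $\mathcal P$.

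The semigroup of the closed form $\E\ip{Av}v$ is pointwise multiplication by $e^{-tA(x)}$. It preserves $\mathcal P$ by Lemma \ref{lem:pairing}.

The form $\ell$ is the sum of these two forms. Let $\mathcal L$ be its self-adjoint operator. Kato's product formula \cite{Ka} applies to any two nonnegative closed forms whose sum is densely defined. It gives the strong limit
$$e^{-t\mathcal L}=\lim_{n\to\infty}\big(\mathsf T_{t/n}\,e^{-tA/n}\big)^n.$$
Thus $e^{-t\mathcal L}$ preserves $\mathcal P$, and so does $\mathcal R_\eta=\int_0^\infty e^{-\eta t}e^{-t\mathcal L}\,dt$. \hfill\qed

\subsection{Proof of Proposition \ref{prop:position}}

We have $\nabla\xi=\pi$ and $A\xi=Ax$. Moreover,
$$\ip{Ax}x=\sum_{\alpha\in R_+}\Big(2\theta_\alpha+\frac{2\varepsilon}{\ip\alpha x}\Big)$$
is integrable. Hence $\xi\in\D$.

Let $v\in C_c^\infty(C;V_1)$. Then $\ip\pi{\nabla v}=\dv v$, and integration by parts gives
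$$\ell(\xi,v)=\E\big[\dv v+\ip{Ax}v\big]=\E\ip{\nabla\Phi+\nabla U+Ax}v.$$
The desired formula follows from \eqref{eq:euler}. Both sides of it are continuous on $\D$, and so is the map $v\mapsto\pi v$. The density statement in Proposition \ref{prop:variance} therefore extends it to all $V_1$-valued fields in $\D$. \hfill\qed

\end{document}
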